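\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wch}{W^{\mathrm{ch}}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\begin{document}

\begin{center}
{\Large Blow-up results for elastic Cahn--Hilliard and Allen--Cahn systems\\[1mm] with damage in three dimensions}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\it Abstract:}
Cahn--Hilliard and Allen--Cahn systems with inhomogeneous elasticity, with or without irreversible damage, have global weak solutions by results of Garcke and of Heinemann and Kraus. We show that in three dimensions they need not have global strong solutions. The example is a four-component mixture in a ball, with a quartic chemical energy, a smooth and uniformly positive definite stiffness tensor, smooth initial data and a constant load. The strain of the unique strong solution becomes unbounded in finite time. Moreover, the singularity persists: outside a set of times of finite measure, every rotationally symmetric weak solution has a discontinuous concentration and satisfies $|u(t,x)|\ge L|x|^{-\lambda}$, where $\lambda$ can be arbitrarily close to the value $1/2$ allowed by the energy. The results hold for all symmetric data below an explicit energy threshold. They follow from a monotonicity formula of Almgren type for the coupled system.

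\section{Introduction}

The elastic moduli of a solid mixture depend on its composition. Phase separation therefore redistributes the strain, and where the strain is large the material is damaged. In diffuse interface models the state is given by the displacement $u$, the vector of concentrations $c$ with $\sum_k c_k=1$, and a damage variable $z\in[0,1]$, which equals $1$ in sound material. With $e(u)=\frac12(\nabla u+(\nabla u)^t)$, the free energy is
\[
\E(u,c,z)=\int_\Omega \frac\gamma2|\nabla c|^2+\frac12|\nabla z|^2+\Wch(c)+\Wel(e(u),c,z)\dx .
\]
Combining the Cahn--Hilliard or Allen--Cahn equation with quasi-static elasticity and with the damage law of Fr\'emond and Nedjar \cite{FN96} gives
\begin{equation}\label{S0}\tag{$S_0$}
\left\{
\begin{aligned}
&\partial_tc=-\mathcal Sw,\qquad w=\mathbb P\big(-\gamma\Delta c+\Wch_{,c}+\Wel_{,c}\big),\\
&\operatorname{div}\Wel_{,e}=0,\\
&\beta\partial_tz-\alpha+\partial I_{(-\infty,0]}(\partial_tz)-\Delta z+\Wel_{,z}+\partial I_{[0,\infty)}(z)\ni0 .
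\end{aligned}
\right.
\end{equation}
Here $\alpha,\beta,\gamma>0$, and $\mathbb P$ is the orthogonal projection onto $\{\sum_kx_k=0\}$. The operator $\mathcal S$ is $-\Delta$ for Cahn--Hilliard systems and the identity for Allen--Cahn systems. The displacement is prescribed on $\partial\Omega$. The normal derivatives of $c$ and $z$ vanish there, and so does that of $w$ in the Cahn--Hilliard case.

Without damage, \eqref{S0} contains the Cahn--Larch\'e system. Garcke \cite{Gar03,Gar05} proved the existence of weak solutions for concentration-dependent moduli, and their uniqueness for constant moduli. Heinemann and Kraus added the damage law, first with a $p$-Laplacian where $p$ exceeds the dimension \cite{HK11}, and then in the form \eqref{S0} \cite{HK13}. The main obstacle in these works is that $\Wel_{,c}$ and $\Wel_{,z}$ are quadratic in the strain, while the strain is only known to be integrable to a power slightly larger than two \cite[Theorem 5.3]{HK13}.

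Strong solutions of related damage models are known to exist for short times \cite{BS04,LRR24}. Regularity results are available for the Ambrosio--Tortorelli functional, whose displacement is a scalar \cite{BMR22,Cor23,Rak26}. This leaves a basic question for \eqref{S0}, and already for the Cahn--Larch\'e system: do smooth data lead to regular solutions for all times, or do the weak solutions contain real singularities?

We prove that singularities do form in three dimensions. More precisely, for a class of four-component materials and for both choices of $\mathcal S$, we obtain the following.
\begin{itemize}
\item The strong solution starting from suitable smooth data has unbounded strain after a finite time, which we estimate explicitly. No weak solution with bounded displacement gradient reaches this time.
\item Symmetric weak solutions are singular at all times outside a set of finite measure, so they do not regularize eventually. Even the displacement is unbounded.
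\item The integrability exponent of the strain can be arbitrarily close to two, although the data are smooth.
\item Phase separation starts a damage process before a time which does not depend on the activation threshold $\alpha$.
\end{itemize}

The mechanism is as follows. The mixture lowers its elastic energy by forming a radially anisotropic texture, and this texture focuses the strain towards the centre. A regular state must have an isotropic core. We show that a state of low energy can have such a core only while it dissipates energy at a definite rate. Since the energy is finite, the core disappears.

Several ingredients are borrowed. The model stiffness is built from De Giorgi's example \cite{DG68} of an elliptic system with unbounded solutions. Singularities in radially anisotropic elastic balls were studied in \cite{AN87}. Letting the coefficients of De Giorgi's example depend smoothly on the unknown is an idea of Giusti and Miranda \cite{GM68}, and parabolic counterexamples go back to \cite{SJM86}. In those examples the coefficients are fitted to a prescribed solution. Here no solution is prescribed, and all equations are derived from one energy. The strategy of deducing blow-up from low energy and a monotonicity formula is that of Chen and Ding \cite{CD90} for the harmonic map flow, and our monotone quantity is modelled on Almgren's frequency \cite{Alm79}. The new step is the monotonicity formula itself, including the treatment of the irreversible damage law.

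Section 2 contains the notions of solution and the main results. Section 3 develops the local theory of strong solutions. The monotonicity formula is proved in Section 4 and applied in Section 5.

\textit{Notation.} Throughout, $\Omega$ is the unit ball of $\R^3$ and $\Omega_T=(0,T)\times\Omega$. We write $r=|x|$, $\hat x=x/|x|$ and $[f]^\pm=\max\{\pm f,0\}$. The norm and the scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The operator $A=-\Delta$ has the domain $H^2_N=\{v\in H^2(\Omega):\partial_\nu v=0\}$. We abbreviate $L^p(0,T;X)$ by $L^pX$.

\section{Blow-up theorem}

\subsection{Weak and strong formulation}

We consider four components and put
\[
y=\sum_{k=1}^4c_k\xi_k,\qquad \xi_1,\dots,\xi_4=\tfrac12(1,1,1),\ \tfrac12(1,-1,-1),\ \tfrac12(-1,1,-1),\ \tfrac12(-1,-1,1).
\]
The map $c\mapsto y$ is an isometry from $\{\sum_kc_k=1\}$ onto $\R^3$. It sends the pure phases to the vertices of a regular tetrahedron on the sphere $|y|^2=3/4$. From now on we use $y$ in place of $c$ and express $w$ in the same coordinates, so that $\mathbb P$ disappears. We set $j=1$ for Cahn--Hilliard and $j=0$ for Allen--Cahn systems, so that $\mathcal S=A^j$.

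The load is a constant dilation, $u=Lx$ on $\partial\Omega$ with $L>0$. The initial data are $y^0\in H^1(\Omega;\R^3)$ and $z^0\in H^1(\Omega)$ with $0\le z^0\le1$. We denote by $\E^0$ the minimum of $\E(\cdot,y^0,z^0)$ under the boundary condition. In this setting the definition of Heinemann and Kraus reads as follows.

\begin{definition}[Weak solution, {\cite[Definition 2.3]{HK13}}]\label{def:weak}
A quadruple $(u,y,w,z)$ is a weak solution of \eqref{S0} on $[0,T]$ if
\begin{enumerate}
\item[(i)] $u,y,z\in L^\infty H^1$, $w\in L^2H^j$, $\partial_tz\in L^2(\Omega_T)$, $u=Lx$ on $\partial\Omega$, $z\ge0$, $\partial_tz\le0$ and $z(0)=z^0$;
\item[(ii)] $\partial_ty=-\mathcal Sw$ in $L^2(H^1)^\star$ and $y(0)=y^0$;
\end{enumerate}
and if, for a.e.\ $t$,
\begin{enumerate}
\item[(iii)] $\int_\Omega w\cdot\zeta\dx=\int_\Omega\gamma\nabla y:\nabla\zeta+(\Wch_{,y}+\Wel_{,y})\cdot\zeta\dx$ for all $\zeta\in H^1\cap L^\infty$;
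\item[(iv)] $\int_\Omega\Wel_{,e}:e(\zeta)\dx=0$ for all $\zeta\in H^1_0$;
\item[(v)] $\int_\Omega\nabla z\cdot\nabla\zeta+(\Wel_{,z}-\alpha+\beta\partial_tz)\zeta\dx\ge-\langle\varrho(t),\zeta\rangle$ for all non-positive $\zeta\in H^1\cap L^\infty$, where $\varrho(t)\in(H^1\cap L^\infty)^\star$ satisfies $\langle\varrho(t),z-\zeta\rangle\ge0$ for all non-negative $\zeta\in H^1\cap L^\infty$;
\item[(vi)] $\E(u(t),y(t),z(t))+\alpha\int_\Omega(z^0-z(t))\dx+\int_0^t\beta\|\partial_tz\|^2+\langle\mathcal Sw,w\rangle\ds\le\E^0$.
\end{enumerate}
\end{definition}

\begin{definition}[Strong solution]
A weak solution on $[0,T]$ is strong if $y,z\in L^\infty H^2_N$, $\partial_tz\in L^2H^1$, $\nabla u\in L^\infty(\Omega_T)$ and
\[
\beta\partial_tz=-[Az+\Wel_{,z}-\alpha]^+\quad\text{a.e.\ in }\Omega_T .
\]
\end{definition}

Data and solutions are called \emph{symmetric} if $u(Rx)=Ru(x)$, $y(Rx)=Ry(x)$ and $z(Rx)=z(x)$ for all $R\in O(3)$.

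The multiplier $\varrho$ can be eliminated from (v) in the following way.

\begin{lemma}\label{lem:sub}
Let $q:=\alpha-\beta\partial_tz\ge0$. For a.e.\ $t$ and all non-negative $\varphi\in H^1\cap L^\infty$,
\begin{equation}\label{sub}
\int_\Omega\nabla z\cdot\nabla\varphi+\chi_{\{z>0\}}\Wel_{,z}\,\varphi\dx\le\int_\Omega q\varphi\dx .
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta=-\varphi\min\{z/\kappa,1\}$ with $\kappa>0$. Since $z\pm s\zeta\ge0$ for small $s>0$, we have $\langle\varrho,\zeta\rangle=0$. Insert $\zeta$ in (v), drop the non-negative term $\kappa^{-1}\int_{\{z<\kappa\}}\varphi|\nabla z|^2\dx$, and let $\kappa\searrow0$.
\end{proof}

\subsection{Assumptions and main results}

We make the following assumptions.
\begin{enumerate}
\item[(B1)] \textit{Chemical energy.} $\Wch\in C^2(\R^3)$ is non-negative, depends only on $|y|$, and satisfies $|\Wch_{,y}|\le C(1+|y|^3)$.
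\item[(B2)] \textit{Elastic energy.} We have
\[
\Wel(e,y,z)=\tfrac12\big(\Phi(z)+\tilde\eta\big)\,\mathbb C(y)e:e ,
\]
where $\tilde\eta>0$ and $\Phi\in C^1([0,1])$ is non-decreasing with $\Phi(0)=0$. The tensor $\mathbb C(y)$ is smooth, symmetric and uniformly positive definite on symmetric matrices. It is bounded together with its first and second derivatives, and
\[
\mathbb C(Ry)(ReR^t):(ReR^t)=\mathbb C(y)e:e\quad\text{for all }R\in O(3).
\]
\end{enumerate}
These assumptions are a special case of those in \cite[Theorem 2.5]{HK13}. The choice $\Phi\equiv0$, $z^0\equiv1$ gives the systems without damage.

For a unit vector $\xi$ and the strain $e=s_1\,\xi\otimes\xi+s_2(I-\xi\otimes\xi)$ we write
\[
\mathbb C(f\xi)e:e=a_1(f)s_1^2+2a_2(f)s_1s_2+a_3(f)s_2^2,\qquad f\in\R .
\]
By (B2) the moduli $a_i$ do not depend on $\xi$. We fix $\lambda>0$ and put
\begin{equation}\label{Lambda}
\Lambda:=2\pi\tilde\eta\,\inf_{f\in\R}\big(a_2(f)-\lambda a_1(f)\big).
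\end{equation}
The last assumption is only needed to find data of low energy.
\begin{enumerate}
\item[(B3)] \textit{Focusing.} There are $f_*>0$ and $\lambda_*\in(0,\frac12)$ such that
\[
\Lambda_*:=2\pi\big(\Phi(1)+\tilde\eta\big)\,\frac{a_1(f_*)\lambda_*^2-2a_2(f_*)\lambda_*+a_3(f_*)}{1-2\lambda_*}<\Lambda .
\]
\end{enumerate}

\begin{remark}[Model case]\label{rem:model}
The energy $\Wch=(\sum_{k<l}c_kc_l)^2=\frac14(\frac34-|y|^2)^2$ satisfies (B1). It is the four-component analogue of the double well $c_1^2c_2^2$. For $k>4$ and $\varepsilon>0$ let
\[
\mathbb C(y)e:e=\Big(\operatorname{tr}e+\frac{24(k-1)}{9+16|y|^4}\;y\cdot ey\Big)^2+\varepsilon|e|^2 .
\]
The uniform mixture $y=0$ is isotropic, and the pure phases are four variants of one transversely isotropic material. We have
\[
a_1=\hat k^2+\varepsilon,\qquad a_2=2\hat k,\qquad a_3=4+2\varepsilon,
\]
where $\hat k=\hat k(f)\in[1,k]$ attains the value $k$ at $f_*=\sqrt3/2$. With $\lambda_*=2/k$, condition (B3) becomes
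\[
\big(\Phi(1)+\tilde\eta\big)\frac{\varepsilon(2+\lambda_*^2)}{1-2\lambda_*}<\tilde\eta\,\min\big\{2-\lambda(1+\varepsilon),\ 2k-\lambda(k^2+\varepsilon)\big\}.
\]
Given any $\Phi$, any $\tilde\eta$ and any $\lambda<\frac12$, this holds for $4<k<2/\lambda$ and small $\varepsilon$. Without damage one can take $k=8$, $\varepsilon=\frac13$ and $\lambda=\frac15$.
\end{remark}

Our main results are the following two theorems.

\begin{theorem}[Singularities of weak solutions]\label{thm:weak}
Assume (B1) and (B2). Let the data be symmetric and satisfy
\begin{equation}\label{low}
\delta:=\Lambda L^2-\E^0-3\alpha^2>0 .
\end{equation}
Put
\[
T_0:=\max\Big\{\beta,\frac1{4\lambda\gamma}\Big\}\frac{\E^0}{\delta}.
\]
For every $T>0$ there is a symmetric weak solution on $[0,T]$. For every such solution, the following statements hold for all $t\in(0,T)$ outside a set of measure at most $T_0$.
\begin{enumerate}
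\item[(i)] $|u(t,x)|\ge L|x|^{-\lambda}$ and $|e(u(t))(x)|\ge L|x|^{-1-\lambda}$ in $\Omega\setminus\{0\}$.
\item[(ii)] The concentration $y(t,\cdot)$ has no limit at the origin.
\item[(iii)] If $\Phi'>0$ on $(0,1]$, then $z(t,x)\to0$ as $x\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Blow-up of strong solutions]\label{thm:strong}
In the situation of Theorem \ref{thm:weak}, let $\Phi\in C^2([0,1])$ with $\Phi'(0)=0$, and let $y^0,z^0\in H^2_N$. Then \eqref{S0} has a unique strong solution on a maximal interval $[0,T_*)$. It satisfies $0<T_*\le T_0$ and
\[
\limsup_{t\nearrow T_*}\|e(u(t))\|_{L^\infty(\Omega)}=\infty .
\]
If $T\ge T_*$, then no weak solution on $[0,T]$, symmetric or not, satisfies $\nabla u\in L^\infty(\Omega_T)$.
\end{theorem}

Theorem \ref{thm:strong} covers the usual degradation $\Phi(z)=z^2$ as well as the case $\Phi\equiv0$. The next statement shows that \eqref{low} can be met by smooth data.

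\begin{proposition}[Admissible data]\label{prop:data}
Assume (B1)--(B3) and let $z^0\equiv1$.
\begin{enumerate}
\item[(i)] There is a symmetric $y^0\in C^\infty(\overline\Omega;\R^3)\cap H^2_N$ such that, for any given $\alpha$ and $\gamma$, condition \eqref{low} holds for all large $L$.
\item[(ii)] Suppose that $\Wch$ vanishes on $\{|y|=f_*\}$, as it does in the model case. Then for every $L>0$ there is such a $y^0$ with $\E^0<\Lambda L^2$ for all small $\gamma$.
\end{enumerate}
\end{proposition}

For $\Phi\equiv0$ the value of $\alpha$ has no influence on $(u,y)$ and may be chosen small. By (ii), the Cahn--Larch\'e system therefore blows up under an arbitrarily small load if the interfaces are thin enough.

\begin{corollary}[Nucleation of damage]\label{cor:nuc}
Assume (B1), (B2) and $\Phi'>0$ on $(0,1]$. Let $z^0\equiv1$, let $y^0$ be symmetric, and let $\E^0<\Lambda L^2$. Then, for every $\alpha>0$, every symmetric weak solution satisfies $z(t)\not\equiv1$ as soon as
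\[
t>T_1:=\frac{\E^0}{4\lambda\gamma\,(\Lambda L^2-\E^0)} .
\]
\end{corollary}

\begin{remark}
Conditions (B3) and \eqref{low} are strict inequalities. They persist under small uniform perturbations of $\mathbb C$ within (B2) and under small symmetric $H^1$-perturbations of admissible data. By Theorem \ref{thm:weak} (i), the strain does not belong to $L^{3/(1+\lambda)}(\Omega)$. In view of Remark \ref{rem:model}, the exponent in \cite[Theorem 5.3]{HK13} can thus be arbitrarily close to two even for solutions with smooth data.
\end{remark}

\section{Existence of strong solutions of \eqref{S0}}

In this section no symmetry of the data is needed. We assume (B1), (B2), $\Phi\in C^2([0,1])$, $\Phi'(0)=0$ and $y^0,z^0\in H^2_N$. We extend $\Phi$ to a bounded non-negative function on $\R$ which has a Lipschitz derivative and vanishes on $(-\infty,0]$.

We begin with the damage law for a given driving force. The estimate below is of the type used in \cite{BS04}.

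\begin{lemma}\label{lem:dam}
Let $G\in L^2H^1$. The problem $\beta\partial_tz=-[Az+G]^+$, $z(0)=z^0$, has a unique solution $z\in L^\infty H^2_N$ with $\partial_tz\in L^2H^1$. It satisfies
\[
\|Az(t)\|^2\le\|Az^0\|^2+\beta^{-1}\|\nabla G\|_{L^2(\Omega_T)}^2 .
\]
For two right-hand sides, $\beta\|\partial_t(z_1-z_2)\|_{L^2(\Omega_T)}\le\|G_1-G_2\|_{L^2(\Omega_T)}$.
\end{lemma}

\begin{proof}
The equation is equivalent to
\begin{equation}\label{compl}
\xi:=-(\beta\partial_tz+Az+G)\ge0,\qquad\partial_tz\le0,\qquad\xi\,\partial_tz=0 .
\end{equation}
Testing the difference of two equations with $\partial_t(z_1-z_2)$ gives the last assertion and uniqueness.

For existence, replace $A$ by $A_\mu=\mu^{-1}(1-J_\mu)$, where $J_\mu=(1+\mu A)^{-1}$. This gives an ordinary differential equation in $L^2(\Omega)$ with a Lipschitz right-hand side. Since $J_\mu$ preserves signs, its solution satisfies $(\xi,A_\mu\partial_tz)=-\mu^{-1}(\xi,J_\mu\partial_tz)\ge0$. Testing with $A_\mu\partial_tz$ therefore yields
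\[
\beta\|A_\mu^{1/2}\partial_tz\|^2+\frac{\mathrm d}{\mathrm dt}\|A_\mu z\|^2\le\beta^{-1}\|\nabla G\|^2 .
\]
Hence $J_\mu z$ is bounded in $L^\infty H^2_N$, $J_\mu\partial_tz$ is bounded in $L^2H^1$, and $\xi$ and $\partial_tz$ are bounded in $L^2(\Omega_T)$. Weak limits as $\mu\searrow0$ satisfy the first two relations in \eqref{compl}. Lower semicontinuity in
\[
0=\int_0^T(\xi,\partial_tz)\,\mathrm dt=-\beta\|\partial_tz\|^2_{L^2(\Omega_T)}-\tfrac12(A_\mu z,z)\Big|_0^T-\int_0^T(G,\partial_tz)\,\mathrm dt
\]
gives $\int_0^T(\xi,\partial_tz)\,\mathrm dt\ge0$ in the limit. This implies the third relation.
\end{proof}

\begin{proposition}\label{prop:loc}
There is a unique strong solution on a maximal interval $[0,T_*)$ with $T_*>0$. If a weak solution on $[0,T]$ satisfies $\nabla u\in L^\infty(\Omega_T)$, then it is strong and $T<T_*$.
\end{proposition}

\begin{proof}
\textsc{1. Step: the elastic equilibrium.}
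For a state $(y,z)$ let $u$ be the solution of Definition \ref{def:weak} (iv) with $u=Lx$ on $\partial\Omega$, and put
\[
F=\Wch_{,y}+\Wel_{,y},\qquad G=\Wel_{,z}-\alpha,\qquad \mathcal J=\int_\Omega\Wch+\Wel-\alpha z\dx .
\]
If $|\nabla u|\le M$, difference quotients and Korn's inequality give
\begin{equation}\label{H2}
\|\nabla^2u\|\le C(M)\big(1+\|\nabla y\|+\|\nabla z\|\big).
\end{equation}
If $\|y\|_{H^2}+\|z\|_{H^2}\le K$, the coefficients are H\"older continuous, and Schauder's estimate gives $|\nabla u|\le M(K)$. Then $F$ and $G$ are bounded in $H^1$ in terms of $K$.

Consider two states for which $y$ and $\nabla u$ are bounded, and let $d=\|y_1-y_2\|+\|z_1-z_2\|$. Testing the equilibrium equations with $u_1-u_2$ gives $\|e(u_1-u_2)\|\le Cd$, and hence
\begin{align}
\|F_1-F_2\|+\|G_1-G_2\|&\le Cd,\label{lip}\\
\big|\mathcal J_2-\mathcal J_1-(F_1,y_2-y_1)-(G_1,z_2-z_1)\big|&\le Cd^2 .\label{tay}
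\end{align}
For the upper bound in \eqref{tay}, use $u_1$ as a competitor for $u_2$. The lower bound follows by exchanging the states and using \eqref{lip}.

\textsc{2. Step: fixed point.}
For given $F$, the solution of $\partial_ty+A^j(\gamma Ay+F)=0$ with $y(0)=y^0$ is
\begin{equation}\label{duh}
y(t)=e^{-t\gamma A^{j+1}}y^0-\int_0^tA^je^{-(t-s)\gamma A^{j+1}}F(s)\ds .
\end{equation}
By the spectral theorem, for $T\le1$,
\[
\|y(t)\|_{H^2}\le C\|y^0\|_{H^2}+CT^{1/4}\|F\|_{L^\infty H^1},\qquad
\|y(t)\|\le\|y^0\|+CT^{1/2}\|F\|_{L^\infty L^2} .
\]
Moreover, $w=\gamma Ay+F\in L^2H^1$ whenever $F\in L^\infty H^1$.

Let $\mathcal K$ be the closed set of all $(y,z)\in C([0,T];L^2)$ with $\|y(t)\|_{H^2}+\|z(t)\|_{H^2}\le K$ for all $t$. Given an element of $\mathcal K$, compute $F$ and $G$, and define a new pair by \eqref{duh} and Lemma \ref{lem:dam}. If $K$ is large and $T$ is small, both in terms of the $H^2$-norms of the data, this map sends $\mathcal K$ into itself. By \eqref{lip} it is a contraction in $C([0,T];L^2)$. The same contraction estimate shows that two strong solutions coincide.

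To see that the fixed point satisfies $z\ge0$, choose a bounded non-increasing $\vartheta\in C^1(\R)$ with bounded derivative which is positive exactly on $(-\infty,0)$. Multiply $\xi\,\partial_tz=0$ by $\vartheta(z)$ and integrate. Since $G=-\alpha$ on $\{z<0\}$, we find
\[
\beta\int_\Omega\vartheta(z)|\partial_tz|^2\dx+\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\vartheta(z)|\nabla z|^2\dx
=\int_\Omega\Big(\alpha\vartheta(z)-\frac12\vartheta'(z)|\nabla z|^2\Big)\partial_tz\dx\le0 .
\]
Thus $\partial_tz=0$ a.e.\ on $\{z<0\}$, and so $z\ge0$.

\textsc{3. Step: energy balance.}
Since $y\in L^2H^1$, $\partial_ty\in L^2(H^1)^\star$ and $\partial_tz\in L^2(\Omega_T)$, we have
\[
\int_0^{T-h}\|y(t+h)-y(t)\|^2+\|z(t+h)-z(t)\|^2\,\mathrm dt=o(h).
\]
Together with \eqref{tay} and $F,w\in L^2H^1$, this gives the chain rule
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\Big(\frac\gamma2\|\nabla y\|^2+\mathcal J\Big)=-\langle\mathcal Sw,w\rangle+(G,\partial_tz).
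\end{equation}
Adding $(\xi,\partial_tz)=0$ gives Definition \ref{def:weak} (vi) with equality. Property (v) holds with $\varrho=0$. So the fixed point is a strong solution.

\textsc{4. Step: weak solutions with bounded gradient.}
Let a weak solution satisfy $\nabla u\in L^\infty(\Omega_T)$. By \eqref{H2}, $G$ and $\Wel_{,y}$ belong to $L^\infty H^1$. By (B1), $F\in L^\infty L^2$. Formula \eqref{duh} then gives $y\in L^\infty H^s$ for every $s<2$, so $y$ is bounded. Hence $F\in L^\infty H^1$ and $y\in L^\infty H^2_N$, and \eqref{chain} holds.

We now use a relative energy argument, as in the proof of weak-strong uniqueness in \cite{LRR24}. Let $\bar z$ be the solution from Lemma \ref{lem:dam} with the same $G$. For a.e.\ $t$,
\begin{align*}
\tfrac12\|\nabla z(t)\|^2-\tfrac12\|\nabla z^0\|^2+\int_0^t(\beta\partial_tz+G,\partial_tz)\ds&\le0,\\
-\int_0^t(\nabla z,\nabla\partial_t\bar z)+(\beta\partial_tz+G,\partial_t\bar z)\ds&\le0,\\
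\int_0^t(\beta\partial_t\bar z+A\bar z+G,\partial_t\bar z-\partial_tz)\ds&\le0 .
\end{align*}
The first inequality is the difference of (vi) and \eqref{chain}. The second is \eqref{sub} with $\varphi=-\partial_t\bar z$, which is admissible by truncation; here we use $\Phi'(0)=0$. The third follows from \eqref{compl}. Their sum is
\[
\tfrac12\|\nabla(z-\bar z)(t)\|^2+\beta\int_0^t\|\partial_t(z-\bar z)\|^2\ds\le0 .
\]
Hence $z=\bar z$, and the solution is strong on $[0,T]$. Since $y(T),z(T)\in H^2_N$, Step 2 continues it beyond $T$.
\end{proof}

\section{Monotonicity of the frequency}

In this section we assume (B1) and (B2) and consider a symmetric weak solution. We fix a time at which Definition \ref{def:weak} (iii), (iv) and Lemma \ref{lem:sub} hold, and we omit it from the notation. By (iii), $w$ has the same symmetry as $y$. Thus
\[
u=g(r)\hat x,\qquad y=f(r)\hat x,\qquad w=h(r)\hat x,\qquad z=z(r),\qquad g(1)=L,
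\]
and
\[
e(u)=\nabla u=g'\,\hat x\otimes\hat x+\frac gr\,(I-\hat x\otimes\hat x),\qquad|\nabla y|^2=f'^2+\frac{2f^2}{r^2}.
\]
With $m=\Phi(z)+\tilde\eta$, $a_i=a_i(f)$ and $\psi(f)=\Wch(f\hat x)$ we put
\[
\sigma=m\Big(a_1g'+a_2\frac gr\Big),\qquad\tau=m\Big(a_2g'+a_3\frac gr\Big),\qquad W=\frac12\Big(\sigma g'+\tau\frac gr\Big).
\]
Then $W$ is the elastic energy density, and $W_{,z}\ge0$. Testing (iii) and (iv) with radial vector fields gives
\begin{equation}\label{ode}
(r^2\sigma)'=r\tau,\qquad\gamma(r^2f')'=2\gamma f+r^2\big(\psi'(f)+W_{,f}-h\big).
\end{equation}
The functions $f,g,z$ belong to $H^1_{\mathrm{loc}}(0,1]$. By the first equation so does $\sigma$, and hence so does $g'$. By the second equation $f'\in H^1_{\mathrm{loc}}(0,1]$. This justifies the computations below.

We define
\[
I(r)=\int_0^rW\,s^2\ds,\qquad K(r)=\int_0^r\Big(\frac\gamma2f'^2+\frac{\gamma f^2}{s^2}+\psi(f)\Big)s^2\ds,\qquad E=I+K .
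\]
Where $g\ne0$, the \emph{frequency} is
\[
\mathcal N(r)=\frac{4\pi E(r)}{r\,g(r)^2}.
\]
Note that $E$ does not contain the gradient energy of the damage variable.

\begin{lemma}[Pohozaev inequality]\label{lem:poh}
For all $r\in(0,1]$ we have $2I=r^2\sigma g$ and
\begin{equation}\label{poh}
rE'\ge E+r^3\sigma g'-\int_0^r\big(|h||f'|+W_{,z}[z']^-\big)s^3\ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $(r^2\sigma g)'=2r^2W$. The function $r\sigma g$ is integrable on $(0,1)$, so $r^2\sigma g$ tends to zero along some sequence $r\to0$. This proves the first claim.

Next, let
\[
P_1=r^3\Big(\frac\gamma2f'^2-\frac{\gamma f^2}{r^2}-\psi\Big),\qquad P_2=r^3(\sigma g'-W).
\]
Differentiating and using \eqref{ode}, we obtain
\begin{align*}
P_1'&=-r^2\Big(\frac\gamma2f'^2+\frac{\gamma f^2}{r^2}+3\psi\Big)+r^3(W_{,f}-h)f',\\
P_2'&=-r^2W-r^3\big(W_{,f}f'+W_{,z}z'\big).
\end{align*}
The terms with $W_{,f}$ cancel in the sum $P=P_1+P_2$. Since $\psi\ge0$ and $W_{,z}\ge0$,
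\[
P'\le-E'+r^3\big(|h||f'|+W_{,z}[z']^-\big).
\]
The function $P/r$ is integrable, so $P$ also tends to zero along a sequence $r\to0$. Integration gives
\[
P\le-E+\int_0^r\big(|h||f'|+W_{,z}[z']^-\big)s^3\ds .
\]
Finally, $P+rE'=r^3(\gamma f'^2+\sigma g')\ge r^3\sigma g'$.
\end{proof}

The damage law provides only an inequality for $z$. The next lemma shows that this suffices, because a large driving force makes $z$ increase with $r$.

\begin{lemma}[The damage term]\label{lem:z}
Let
\[
J(r)=\int_0^r\chi_{\{z>0\}}W_{,z}\,s^2\ds,\qquad Q(r)=\int_0^rq\,s^2\ds .
\]
Then
\begin{equation}\label{zprime}
r^2z'(r)\ge J(r)-Q(r)\quad\text{for a.e.\ }r,
\end{equation}
and
\[
4\pi\int_0^rW_{,z}[z']^-s^3\ds\le\tfrac13r^2\|q\|^2 .
\]
\end{lemma}

\begin{proof}
Inequality \eqref{zprime} follows from \eqref{sub} by letting radial functions $\varphi$ approach the characteristic function of the ball of radius $r$. By the Cauchy--Schwarz inequality, $Q(s)\le q_0s^{3/2}$ with $q_0^2=\|q\|^2/(12\pi)$.

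At almost every $s$ with $z'(s)<0$ we have $z(s)>0$ and, by \eqref{zprime}, $J(s)<Q(s)$ and $[z'(s)]^-\le Q(s)/s^2$. Since $J$ is non-decreasing and absolutely continuous,
\[
\int_0^rW_{,z}[z']^-s^3\ds\le q_0r^{1/2}\int_0^r\chi_{\{J<Q(r)\}}\,J'\ds\le q_0r^{1/2}Q(r)\le q_0^2r^2 .\qedhere
\]
\end{proof}

We set
\begin{equation}\label{D}
D:=\frac{\|w\|^2}{4\lambda\gamma}+\frac{\|q\|^2}3 .
\end{equation}
If $z$ is constant in space, the term estimated in Lemma \ref{lem:z} vanishes. In that case the second summand may be omitted from \eqref{D} in everything that follows.

\begin{theorem}[Monotonicity formula]\label{thm:mono}
At every $r\in(0,1]$ with $g(r)\neq0$ and $\mathcal N(r)<\Lambda$,
\[
\frac{rg'}g<-\lambda\qquad\text{and}\qquad\mathcal N'\ge-\frac D{g^2}.
\]
\end{theorem}

\begin{proof}
By the definition of $\sigma$ and by $2I=r^2\sigma g$,
\begin{equation}\label{slope}
\frac{rg'}g=\frac1{a_1}\Big(\frac{2I}{m\,rg^2}-a_2\Big)\le\frac1{a_1}\Big(\frac{\mathcal N}{2\pi\tilde\eta}-a_2\Big).
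\end{equation}
By \eqref{Lambda}, the right-hand side is smaller than $-\lambda$.

Young's inequality gives
\[
\int_0^r|h||f'|s^3\ds\le r\Big(\frac{\|w\|^2}{4\pi}\Big)^{1/2}\Big(\frac{2K}\gamma\Big)^{1/2}\le2\lambda K+\frac{r^2\|w\|^2}{16\pi\lambda\gamma}.
\]
Moreover, $r^3\sigma g'=2I\,rg'/g$. With Lemmas \ref{lem:poh} and \ref{lem:z} we conclude that
\[
\frac{r^2g^2}{4\pi}\,\mathcal N'=rE'-E-2E\,\frac{rg'}g\ge-2K\Big(\frac{rg'}g+\lambda\Big)-\frac{r^2D}{4\pi}\ge-\frac{r^2D}{4\pi}.\qedhere
\]
\end{proof}

\begin{proposition}[Criterion for a singularity]\label{prop:sing}
If $\E(u,y,z)+D<\Lambda L^2$, then statements (i)--(iii) of Theorem \ref{thm:weak} hold at the time under consideration.
\end{proposition}

\begin{proof}
(i) We have $g(1)=L$ and $\mathcal N(1)\le\E/L^2<\Lambda$. Let $(r_0,1]$ be the largest interval on which $g>0$ and $\mathcal N<\Lambda$. Theorem \ref{thm:mono} shows that on this interval
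\[
g(r)\ge Lr^{-\lambda}\ge L,\qquad\mathcal N(r)\le\mathcal N(1)+\frac D{L^2}\le\frac{\E+D}{L^2}<\Lambda .
\]
If $r_0>0$, these bounds extend to $r_0$ by continuity, which contradicts maximality. Hence $r_0=0$. The bound on the strain follows from $|e(u)|\ge g/r$.

(ii) If $y$ has a limit at the origin, then $f(r)\to0$ as $r\to0$. Put
\[
\omega=\frac{r\sigma}g=\frac{2I}{rg^2}\ge0,\qquad v=\frac{rg'}g .
\]
By \eqref{slope}, $-a_2/a_1\le v\le-\lambda$. From \eqref{ode} we obtain
\[
r\omega'=\frac{r\tau}g-\omega(1+v)=m\big(a_3-a_2-a_1v(1+v)\big).
\]
By (B2) the tensor $\mathbb C(0)$ is isotropic. If $\lambda_L$ and $\mu_L>0$ are its Lam\'e constants, then
\[
a_1(0)=\lambda_L+2\mu_L,\qquad a_2(0)=2\lambda_L,\qquad a_3(0)=4\lambda_L+4\mu_L .
\]
Thus $a_3-a_2=2a_1$ and $a_2<2a_1$ at $f=0$. It follows that, as $r\to0$,
\[
r\omega'=m\,a_1(1-v)(2+v)+o(1)\ge\kappa
\]
for some $\kappa>0$. Integration gives $\omega(r)\to-\infty$ as $r\to0$, which contradicts $\omega\ge0$.

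(iii) By \eqref{zprime}, $z'\ge-q_0r^{-1/2}$. Since $z$ is bounded, it has a limit at the origin. Suppose that this limit is positive. Then $\Phi'(z)$ is bounded below by a positive constant near the origin, and (i) gives $J(r)\ge\kappa r^{1-2\lambda}$ for small $r$ and some $\kappa>0$. Now \eqref{zprime} yields $z'\ge\kappa r^{-1-2\lambda}-q_0r^{-1/2}$. This is incompatible with $0\le z\le1$.
\end{proof}

\section{Singularities of weak and strong solutions of \eqref{S0}}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
\textsc{1. Step: existence.}
The weak solutions of \cite[Theorem 2.5]{HK13} are limits of regularized time-discrete solutions, which minimize an incremental functional. We approximate $z^0$ by radial functions and perform each minimization among symmetric states.

The incremental functional is invariant under $O(3)$. Its first variation at a symmetric state therefore takes the same value in a given direction and in the average of this direction over $O(3)$. The average of an admissible direction is admissible, because the constraints are convex, closed and invariant. Hence the discrete Euler--Lagrange relations of \cite[Lemma 3.1]{HK13} hold for all test functions. The competitors in the discrete energy estimates of \cite{HK13} are composed of the current state, the previous state and the boundary datum, so they are symmetric. The proof in \cite[Sections 3 and 4]{HK13} uses minimality in no other way. It therefore applies unchanged and gives a symmetric limit.

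\textsc{2. Step: the exceptional times.}
Consider any symmetric weak solution. Since $w=h(r)\hat x$, we have $|\nabla w|^2\ge2|w|^2/r^2\ge|w|^2$. Hence $\|w\|^2\le\langle\mathcal Sw,w\rangle$ for both choices of $\mathcal S$. As $\E\ge0$, the energy inequality gives
\begin{equation}\label{diss}
\E(u(t),y(t),z(t))\le\E^0\ \text{ for a.e.\ }t,\qquad\int_0^T\|w\|^2+\beta\|\partial_tz\|^2\,\mathrm dt\le\E^0 .
\end{equation}
By Chebyshev's inequality, the set of times at which
\[
\frac{\|w\|^2}{4\lambda\gamma}+\beta^2\|\partial_tz\|^2\ge\delta
\]
has measure at most $T_0$. We also have
\[
\tfrac13\|q\|^2\le\tfrac23\alpha^2|\Omega|+\tfrac23\beta^2\|\partial_tz\|^2\le3\alpha^2+\beta^2\|\partial_tz\|^2 .
\]
At almost every other time it follows that $\E+D<\E^0+3\alpha^2+\delta=\Lambda L^2$, and Proposition \ref{prop:sing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Proposition \ref{prop:loc} provides the maximal strong solution. The system and the data are invariant under $O(3)$, so uniqueness implies that this solution is symmetric. Its strain is bounded on $[0,T]$ for every $T<T_*$. Theorem \ref{thm:weak} (i) therefore forces $T\le T_0$, and hence $T_*\le T_0$.

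For symmetric displacements, $\nabla u=e(u)$. If the strain remained bounded as $t\nearrow T_*$, the solution would be a weak solution on $[0,T_*]$ with bounded displacement gradient. This is excluded by Proposition \ref{prop:loc}, which also gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:data}]
Choose a smooth function $\vartheta:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. For $\rho\in(0,1)$ let
\[
y^0(x)=f_*\,\vartheta(|x|/\rho)\,\hat x .
\]
This field is smooth and symmetric, and its normal derivative vanishes on $\partial\Omega$. The quantities $\|\nabla y^0\|$ and $\int_\Omega\Wch(y^0)\dx$ are bounded independently of $\rho$.

We estimate $\E^0$ with the displacement $L\max\{|x|,\rho\}^{-1-\lambda_*}x$. Its elastic energy is at most $\Lambda_*L^2$ in $\{|x|>\rho\}$ and at most $CL^2\rho^{1-2\lambda_*}$ in $\{|x|<\rho\}$. Thus
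\[
\E^0\le\big(\Lambda_*+C\rho^{1-2\lambda_*}\big)L^2+C\gamma+\int_\Omega\Wch(y^0)\dx .
\]
For (i), fix $\rho$ so small that the bracket is less than $\Lambda$, and let $L$ be large. In case (ii) the last integral is at most $C\rho^3$. For given $L$ we then choose first $\rho$ and then $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nuc}]
Suppose that $z(t)\equiv1$ for some $t>T_1$. By irreversibility, $z\equiv1$ on $[0,t]$. On this interval we may take $D=\|w\|^2/(4\lambda\gamma)$. By \eqref{diss}, the inequality $\E+D<\Lambda L^2$ holds on a subset of $(0,t)$ of measure at least $t-T_1>0$. At these times Proposition \ref{prop:sing} shows that $z$ tends to zero at the origin, a contradiction.
\end{proof}

\section{Conclusion}

In three dimensions, the global existence theory for Cahn--Hilliard and Allen--Cahn systems with inhomogeneous elasticity cannot be raised from weak to strong solutions under its present hypotheses. This remains true when damage is included. For the materials considered here,
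\begin{itemize}
\item smooth data of low energy lead to unbounded strain in finite time;
\item the symmetric weak solutions have an unbounded displacement and a discontinuous concentration at all times outside a set of finite measure;
\item no activation threshold prevents the onset of damage.
\end{itemize}

The proof depends on rotational symmetry. It needs four components, anisotropic phases and a chemical energy which is invariant under rotations of $y$. It therefore does not cover the logarithmic free energy, binary alloys or the damage law without phase separation. Whether the blow-up persists under non-symmetric perturbations of the data is also left open.

{\footnotesize
\begin{thebibliography}{SJM86}
\bibitem[Alm79]{Alm79} F.~J. Almgren. Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents. In \emph{Minimal Submanifolds and Geodesics}, pages 1--6. North-Holland, 1979.
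\bibitem[AN87]{AN87} S.~S. Antman and P.~V. Negr\'on-Marrero. The remarkable nature of radially symmetric equilibrium states of aeolotropic nonlinearly elastic bodies. \emph{J. Elasticity}, 18:131--164, 1987.
\bibitem[BMR22]{BMR22} J.-F. Babadjian, V. Millot and R. Rodiac. On the convergence of critical points of the Ambrosio--Tortorelli functional. arXiv:2210.03533, 2022.
\bibitem[BS04]{BS04} E. Bonetti and G. Schimperna. Local existence for Fr\'emond's model of damage in elastic materials. \emph{Contin. Mech. Thermodyn.}, 16:319--335, 2004.
\bibitem[CD90]{CD90} Y. Chen and W.-Y. Ding. Blow-up and global existence for heat flows of harmonic maps. \emph{Invent. Math.}, 99:567--578, 1990.
\bibitem[Cor23]{Cor23} T. Cortopassi. Existence, uniqueness and $L^2_t(H^2_x)\cap L^\infty_t(H^1_x)\cap H^1_t(L^2_x)$ regularity of the gradient flow of the Ambrosio--Tortorelli functional. arXiv:2301.13645, 2023.
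\bibitem[DG68]{DG68} E. De Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital. (4)}, 1:135--137, 1968.
\bibitem[FN96]{FN96} M. Fr\'emond and B. Nedjar. Damage, gradient of damage and principle of virtual power. \emph{Int. J. Solids Struct.}, 33:1083--1103, 1996.
\bibitem[Gar03]{Gar03} H. Garcke. On Cahn--Hilliard systems with elasticity. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 133:307--331, 2003.
\bibitem[Gar05]{Gar05} H. Garcke. On a Cahn--Hilliard model for phase separation with elastic misfit. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 22:165--185, 2005.
\bibitem[GM68]{GM68} E. Giusti and M. Miranda. Un esempio di soluzioni discontinue per un problema di minimo relativo ad un integrale regolare del calcolo delle variazioni. \emph{Boll. Un. Mat. Ital. (4)}, 1:219--226, 1968.
\bibitem[HK11]{HK11} C. Heinemann and C. Kraus. Existence of weak solutions for Cahn--Hilliard systems coupled with elasticity and damage. \emph{Adv. Math. Sci. Appl.}, 21:321--359, 2011. arXiv:1502.05826.
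\bibitem[HK13]{HK13} C. Heinemann and C. Kraus. Existence results for diffuse interface models describing phase separation and damage. \emph{European J. Appl. Math.}, 24:179--211, 2013. Numbering as in arXiv:1502.05848.
\bibitem[LRR24]{LRR24} R. Lasarzik, E. Rocca and R. Rossi. Existence and weak-strong uniqueness for damage systems in viscoelasticity. arXiv:2409.00528, 2024.
\bibitem[Rak26]{Rak26} M. Rakovsky. Existence, uniqueness and regularity of solutions to the parabolic Ambrosio--Tortorelli system. arXiv:2607.03373, 2026.
\bibitem[SJM86]{SJM86} J. Star\'a, O. John and J. Mal\'y. Counterexample to the regularity of weak solution of the quasilinear parabolic system. \emph{Comment. Math. Univ. Carolin.}, 27:123--136, 1986.
\end{thebibliography}
}

\end{document}
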